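# Inverse problem for the anisotropic Rayleigh system with surface data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of the density and all 21 elastic moduli of a stratified half space from the Weyl matrix, that is, from the displacement response of the surface to applied tractions. We prove uniqueness at a single frequency for moduli of bounded variation, under an explicit condition satisfied by weakly anisotropic media with generic azimuthal dependence. We prove uniqueness from a frequency band for generic anisotropy of any strength, with coefficients that are only right-continuous. The contrasts in depth and the interfaces are unrestricted. The proofs use plurisubharmonicity in two spectral variables to exclude mode conversion.

## I. INTRODUCTION

We consider the recovery of a stratified elastic half space from its response at the surface, without assuming any material symmetry. The unknowns are the density and the 21 components of the stiffness tensor, as functions of depth. After Fourier transformation in time and in the horizontal variables, the elastic wave equation becomes a $3\times3$ Sturm–Liouville system on the half-line, in which Rayleigh and Love waves are coupled. The data are its Weyl matrix.

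De Hoop and Iantchenko [1] treated the isotropic problem. They recovered two $C^3$ Lamé parameters in a slab from the Jost function at two frequencies, with the density and the underlying half space known. Like Beals, Henkin and Novikova [2], they used the substitution of Pekeris and Markushevich [3], which produces a constant scalar principal part.

In an anisotropic medium the three decaying modes have different exponents, which are complex, unknown and dependent on depth. Two media may then differ by the conversion of one downgoing mode into another, and the Weyl matrix does not register this directly. We exclude such conversions by using two spectral variables at once. The quotient of the propagators of two media is an entire function on $\mathbb C^2$. Near the surface its growth indicator is plurisubharmonic and is made up of differences of vertical wavenumbers. We show that equality of the Weyl matrices forces this indicator to vanish.

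The main results are as follows.

- **One frequency** determines a bounded measurable density and a stiffness tensor of bounded variation, under an explicit pointwise condition on the tensor (Theorem III.1). The condition holds for generic weak anisotropy with a nondegenerate $4\psi$ azimuthal term. Static data determine the 21 moduli.
- **Any frequency band** determines a right-continuous medium whose values lie in an explicit open dense set of materials (Theorem III.2). No derivative or modulus of continuity is assumed, and the anisotropy may be strong.
- In both theorems the pointwise condition is imposed on only one of the two media compared. We need no knowledge of surface values or interfaces, and no homogeneous bottom.

Our conditions require anisotropy: they fail for isotropic and transversely isotropic tensors. We do not settle the single-frequency problem for every generic strongly anisotropic tensor.

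Weak azimuthal anisotropy is the standard setting of anisotropic surface-wave inversion [4]. Time-domain problems for layered half spaces were studied by Coen and, for a class of anisotropic media, by Sacks and Yakhno [5]. For isotropic bodies in three dimensions, global uniqueness was recently proved in the static case [6] and at a fixed frequency [7]. For anisotropic bodies, the interior results known to us concern piecewise homogeneous media with curved interfaces [8], piecewise analytic media with symmetry [9], or the linearized problem [10]. Ilmavirta, Salo, Schlüter and Windisch [11] determine generic boundary values from dynamic data, building on the algebraic geometry of slowness surfaces [12].

Comparing propagators and applying Liouville's theorem is classical in inverse spectral theory, and Section VI B adapts the Paley–Wiener method of Bennewitz [13]. Rigidity of piecewise harmonic subharmonic functions appears, in another context, in [14].

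## II. ANISOTROPIC RAYLEIGH SYSTEM

Let $z\ge0$ denote depth. Horizontal vectors $\xi$ are identified with $(\xi_1,\xi_2,0)$, and the dot product is bilinear.

**Assumption II.1.** The density $\rho(z)$ and the stiffness tensor $C(z)$ are real, measurable, bounded and uniformly positive, with $C_{ijkl}=C_{jikl}=C_{klij}$. Positivity of $C$ refers to symmetric strains.

With Greek indices summed over $1,2$, put
$$T_{ik}=C_{i3k3},\qquad R_{ik}=C_{i3k\alpha}\xi_\alpha,\qquad Q_{ik}=C_{i\alpha k\beta}\xi_\alpha\xi_\beta .$$
A displacement $u(z)$ with horizontal wave vector $\xi$ and frequency $\omega$ has traction $\tau=Tu'+iRu$ and satisfies
$$\tau'+iR^{\rm T}u'-Qu+\rho\omega^2u=0. \tag{1}$$
For $y=(u,-i\tau)$ this is the Stroh system [15]
$$y'=iNy,\qquad N=\begin{pmatrix}-S&K\\ \rho\omega^2-P&-S^{\rm T}\end{pmatrix}, \tag{2}$$
where $K=T^{-1}$, $S=KR$ and $P=Q-R^{\rm T}KR$. The matrix $S$ is linear and $P$ is quadratic in $\xi$. The eigenvalues of $N$, which we call the *roots*, are the six solutions $q$ of
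$$\det\big(\Gamma(\xi,q)-\rho\omega^2\big)=0,\qquad \Gamma(\xi,q)=Q+q(R+R^{\rm T})+q^2T. \tag{3}$$

Write a strain as $e=e_h+e_3\odot v$, with $e_h$ horizontal and $\odot$ the symmetrized product. Completing the square gives
$$C(e,e)=T(v+Xe_h)\cdot(v+Xe_h)+\Pi(e_h,e_h).$$
Here $X$ is an arbitrary linear map and $\Pi$ is an arbitrary positive form. Then
$$Su=X(\xi\odot u_h)+u_3\xi,\qquad Pu\cdot u=\Pi(\xi\odot u_h,\xi\odot u_h).$$
In particular,
$$S(\xi)e_3=\xi,\qquad P(\xi)e_3=0. \tag{4}$$
The layer parameters $m=(\rho,K,X,\Pi)$, cf. [16], range over a convex set, and $N$ is affine in $m$. The values of $K,S,P$ in three pairwise independent directions $\xi$ determine $C$.

## III. WEYL MATRIX AND SPECTRAL CURVES

### A. Weyl solution and Weyl matrix

Let $\mathfrak a_{\xi,\omega}$ be the sesquilinear form of (1) on $H^1(\mathbb R_+)$. By Korn's inequality there is $\gamma>0$, depending only on the bounds in Assumption II.1, such that
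$$\mathfrak a_{\xi,0}(u,u)\ge2\gamma\int\rho\,(|u'|^2+|\xi|^2|u|^2)\,dz,\qquad \xi\in\mathbb R^2 .$$
We always use common bounds for the media being compared. Put $D_r=\operatorname{diag}(I,rI)$.

**Lemma III.1.** There is a connected open cone $\Omega\subset\mathbb C^3$, containing all $(\xi,\omega)$ with $\xi$ real and $\omega^2\notin[\gamma|\xi|^2,\infty)$, on which (1) has a unique $3\times3$ solution $\psi\in H^1$ with traction $-I$ at $z=0$. This solution is holomorphic in $(\xi,\omega)$. Locally uniformly in $\Omega$, there is $\nu>0$ such that the $H^1$ solutions at $(r\xi,r\omega)$, $r>0$, satisfy
$$|D_r^{-1}y(z)|\le\nu^{-1}e^{-\nu r(z-z')}|D_r^{-1}y(z')|,\qquad z\ge z'. \tag{5}$$
For $(\xi,\omega)\in\Omega$, three roots lie in each open half-plane.

*Proof.* At the stated points, $\mathfrak a_{\xi,\omega}(u,u)$ is the sum of a nonnegative form dominating $\|u'\|^2$ and of $(\gamma|\xi|^2-\omega^2)\int\rho|u|^2$. Since $\gamma|\xi|^2-\omega^2\notin(-\infty,0]$, a unimodular multiple of the form is coercive. Coercivity persists in a conic neighborhood, and under conjugation by $e^{\nu z}$ for small $\nu$. The Lax–Milgram lemma gives $\psi$.

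By scaling and translation it suffices to prove (5) for $r=1$, $z'=0$. In that case $e^{\nu z}y$ is bounded in $L^2$ by a multiple of $|y(0)|$, and by (2) so is its derivative. The last assertion follows by applying coercivity and the first assertion to a homogeneous medium. ∎

We call $\psi$ the *Weyl solution* and
$$\mathbf M(\xi,\omega)=\psi(0;\xi,\omega)$$
the *Weyl matrix*. It is the Fourier transform of the Green's tensor with source and receiver on the surface.

### B. Spectral curves

For a material $(\rho,C)$ and a real horizontal unit vector $\theta$, consider the sextic curves in $\mathbb{CP}^2$
$$\Sigma_0=\{[\xi:q]:\det\Gamma(\xi,q)=0\},$$
$$\Sigma_\theta=\{[\kappa:\omega:q]:\det(\Gamma(\kappa\theta,q)-\rho\omega^2)=0\}.$$
Such a curve is *nonsingular* if the gradient of its defining polynomial vanishes nowhere on it.

**Definition III.1.** A tensor $C$ is of *class A* if the following hold.

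(a) The curve $\Sigma_0$ is nonsingular.

(b) For some $\delta\in(0,\frac12)$, the roots at $\omega=0$ have two properties. For every real unit $\xi$, each root is within $\delta/2$ of $i$ or $-i$. For some $|v|<1$, the roots at $\xi(v)=(1+v,\,i(1-v))$ have mutual distances greater than $3\delta$.

(c) The quadratic forms $e_3\cdot S(\xi)\xi$ and $\xi\cdot\xi$ are different.

**Definition III.2.** A material $(\rho,C)$ is of *class B* if there is a $\theta$ such that $\Sigma_\theta$ is nonsingular and, for some real $\kappa$, the roots at $(\kappa\theta,1)$ consist of one real double root, two real simple roots and two nonreal roots.

The last condition says that at some angle of incidence one wave is evanescent, one is critical and one propagates.

The $4\psi$ term in the azimuthal variation of the horizontal P-wave speed is measured by
$$f(C)=C_{1111}+C_{2222}-2C_{1122}-4C_{1212}+4i\,(C_{1112}-C_{2212}).$$

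**Proposition III.1.**

(i) Class B is open and dense, and its defining property persists under small changes of $\theta$.

(ii) Condition (a) holds outside a proper algebraic set.

(iii) Let $C^{\rm iso}$ be a positive isotropic tensor and let $\eta>0$. Then (b) and (c) hold for $C=C^{\rm iso}+C^a$ whenever $C^a\neq0$ is sufficiently small and $|f(C)|\ge\eta|C^a|$. The smallness is locally uniform in $C^{\rm iso}$.

The proof is given in Appendix A.

### C. Unique recovery

Let two media satisfy Assumption II.1, and let $0<Z\le\infty$. Functions of bounded variation are taken right-continuous.

**Theorem III.1.** Fix $\omega\ge0$. Let $C_1,C_2$ be of locally bounded variation, and let $C_1(z)$ be of class A for $0\le z<Z$. Suppose that $\mathbf M_1(\xi,\omega)=\mathbf M_2(\xi,\omega)$ on a nonempty open set of real $\xi$ with $\gamma|\xi|^2>\omega^2$. Then $C_1=C_2$ on $[0,Z)$. If $\omega>0$, then also $\rho_1=\rho_2$ almost everywhere on $[0,Z)$.

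**Theorem III.2.** Let $\rho_j,C_j$ be right-continuous for $j=1,2$, and let $(\rho_1(z),C_1(z))$ be of class B for $0\le z<Z$. Suppose that $\mathbf M_1=\mathbf M_2$ on a nonempty open set of real $(\xi,\omega)$ with $\gamma|\xi|^2>\omega^2$. Then $\rho_1=\rho_2$ and $C_1=C_2$ on $[0,Z)$.

Step functions are uniformly dense among the piecewise continuous media in a finite slab. Hence Theorem III.2 applies to an open dense set of such media.

**Remark III.1.** Some condition on the tensor is necessary in Theorem III.1. Consider homogeneous media that are transversely isotropic about the vertical. By rotational symmetry and homogeneity, the static Weyl matrix is determined by $\mathbf M(e_1,0)$. This Hermitian matrix has three real diagonal entries and one independent off-diagonal entry, which is imaginary. These four real numbers depend continuously on five moduli, so they cannot determine them.

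## IV. ASYMPTOTIC EXPANSIONS

We treat the two theorems together, using a spectral variable $\zeta\in\mathbb C^2$.

- **Case I** (Theorem III.1): $\omega$ is fixed, $\zeta=\xi$, $A_j(z;\zeta)=N_j(z;\xi,0)$, and $\Sigma=\Sigma_0$.
- **Case II** (Theorem III.2): $\theta$ is fixed as in Definition III.2, $\zeta=(\kappa,\omega)$, $A_j(z;\zeta)=N_j(z;\kappa\theta,\omega)$, and $\Sigma=\Sigma_\theta$.

Here $\Sigma$ belongs to the first medium at $z=0$. In both cases
$$D_r^{-1}N_j(z;r\zeta)D_r=r\big(A_j(z;\zeta)+O(r^{-2})\big).$$

By analytic continuation, the Weyl matrices agree at $r\zeta$ for large $r$ when $\zeta$ lies in an open cone $\Omega'$. This cone contains the real $\xi\ne0$ in Case I, and the points with $\kappa$ real and $\omega$ nonreal in Case II.

*Until Section VI C we assume that* $A_1(0;\zeta)=A_2(0;\zeta)=:A_0(\zeta)$.

Let $q_k(\zeta)$ be the eigenvalues of $A_0$. They are homogeneous of degree one. Since $\Sigma$ is nonsingular, they are distinct outside a finite union $\Delta$ of complex lines. Off $\Delta$ and for small $z$, let $q_{j,k}(z;\zeta)$ be the eigenvalue of $A_j(z;\zeta)$ near $q_k$.

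We call $\zeta$ *regular* if the numbers $\operatorname{Im}q_k(\zeta)$ are distinct. Almost every $\zeta$ is regular, and every complex line outside $\Delta$ contains four regular rays at right angles.

### A. Modes

Let $Y_j$ solve (2) with $Y_j(0)=I$. The following is a version of the roughness theorem for exponential dichotomies [17].

**Lemma IV.1.** Let $\zeta$ range over a compact set of regular points. For small $d$, large $r$ and $0\le z\le d$,
$$D_r^{-1}Y_j(z;r\zeta)D_r=\Phi_j(z,r)\operatorname{diag}\Big(\exp ir\int_0^zq^r_{j,k}\,ds\Big)\,\Phi_j(0,r)^{-1}.$$
The matrices $\Phi_j$ are as close as we please to a fixed eigenvector matrix of $A_0(\zeta)$. Moreover, $\int_0^d|q^r_{j,k}-q_{j,k}|\,ds\to0$ as $r\to\infty$, and this integral is $O(1/r)$ in Case I.

*Proof.* In the eigenbasis of $A_0$, the scaled system is $y'=ir(A_0+V)y$. By right-continuity, $|V|\le\varepsilon$ on $[0,d]$, with $\varepsilon$ as small as we please. Outside $[0,d]$ set $V=0$ and $A_j=A_0$.

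Seek a solution $(e_k+n)\exp(ir\int q^r_{j,k})$ with $n_k=0$. This requires $q^r_{j,k}=q_k+[V(e_k+n)]_k$ and, for $l\neq k$,
$$n_l'=ir(q_l-q_k)n_l+ir\big([V(e_k+n)]_l-[V(e_k+n)]_k\,n_l\big).$$
Integrate each equation from the end of $\mathbb R$ from which its kernel decays. The kernels are bounded by $re^{-2\nu r|z-s|}$ for some $\nu>0$. We obtain a contraction on the unit ball of $L^\infty(\mathbb R)$, with a fixed point $n=O(\varepsilon)$. The vectors $e_k+n$ are the columns of $\Phi_j$.

Now fix $z$ and replace $V$ by the constant $A_j(z)-A_0$. The fixed point becomes an eigenvector of $A_j(z)$. The map also contracts in the norm $\sup_se^{-\nu r|s-z|}|n(s)|$, so comparison of the two fixed points gives
$$|q^r_{j,k}(z)-q_{j,k}(z)|=O\Big(r^{-2}+\int re^{-\nu r|s|}\,|A_j(z+s)-A_j(z)|\,ds\Big).$$
Integrate in $z$. The norm $\|A_j(\cdot+s)-A_j\|_{L^1}$ tends to zero with $s$, and is $O(|s|)$ for bounded variation. ∎

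### B. The comparison matrix and its indicator

We first normalize the trace and the depth variable. A superscript $\circ$ on a root denotes subtraction of the mean of the six roots. This mean is $-\frac13\operatorname{Tr}S(\xi)$, which is real for real $\xi$. Fix $\zeta_1\notin\Delta$ and put, for small $z$,
$$w_j(z)=\frac{\operatorname{Re}\sum_kq^\circ_{j,k}(z;\zeta_1)\,\overline{q^\circ_k(\zeta_1)}}{\sum_k|q^\circ_k(\zeta_1)|^2},\qquad x=\int_0^{z_j(x)}w_j\,dz. \tag{6}$$
The weight $w_j$ is a smooth function of the coefficients of $A_j$, and $w_j(0)=1$. Let $\widetilde Y_j(x)$ be the propagator of the traceless matrix
$$\widetilde N_j(x)=w_j^{-1}\big(N_j-\tfrac16\operatorname{Tr}N_j\big)\big|_{z=z_j(x)}.$$
It is a scalar multiple of $Y_j(z_j(x))$. The matrix $\widetilde N_j$ has the form (2), with coefficients $\widetilde\rho_j,\widetilde K_j,\widetilde S_j,\widetilde P_j$. By (4),
$$\widetilde S_je_3=w_j^{-1}\big(\xi-\tfrac13(\operatorname{Tr}S_j)e_3\big),\qquad\widetilde P_je_3=0. \tag{7}$$

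The *comparison matrix*
$$U(x,x';\zeta)=\widetilde Y_2(x';\zeta)\,\widetilde Y_1(x;\zeta)^{-1}$$
is entire in $\zeta$, has determinant one, and has exponential type $O(x+x')$. Its radial indicator is
$$H(x,x';\zeta)=\limsup_{r\to\infty}r^{-1}\log\|U(x,x';r\zeta)\|.$$
We use a standard fact [18]: the upper limit of a locally upper bounded family of plurisubharmonic functions agrees almost everywhere with its upper semicontinuous regularization, which is plurisubharmonic. Write $H^*$ for the regularization of $H$.

For regular $\zeta$, put
$$B(r)=\Phi_2(0,r)^{-1}\Phi_1(0,r),\qquad\beta_{kl}=\limsup_{r\to\infty} r^{-1}\log|B_{kl}(r)|.$$
Since $B$ is close to $I$, we have $\beta_{kl}\le0$ and $\beta_{kk}=0$. With $\Theta_{j,k}(x)=\int_0^{z_j(x)}q^\circ_{j,k}\,dz$, Lemma IV.1 gives, for small $x,x'$,
$$H(x,x';\zeta)=\max_{k,l}\big\{\beta_{kl}+\operatorname{Im}\big(\Theta_{1,l}(x)-\Theta_{2,k}(x')\big)\big\}. \tag{8}$$
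Consequently, for $\sigma>0$,
$$\lim_{x\to0}x^{-1}H(x,\sigma x;\zeta)=\max_{\beta_{kl}=0}\operatorname{Im}(q^\circ_l-\sigma q^\circ_k). \tag{9}$$
Let $h_\sigma$ be the regularization of $\limsup_{n\to\infty}nH^*(1/n,\sigma/n;\cdot)$. It is plurisubharmonic and positively homogeneous of degree one. It equals (9) almost everywhere, and is at least (9) at every regular point.

**Lemma IV.2.** The function $h_\sigma(\zeta)$ is continuous in $\zeta$ and convex in $\sigma$, and $h_1\ge0$. At every $\zeta$ it equals $\operatorname{Im}(q^\circ_l-\sigma q^\circ_k)$ for some $k,l$. If $\zeta\in\Omega'$, then $q_k$ and $q_l$ can be taken in the same half-plane.

*Proof.* Let $\zeta\in\Omega'$ be regular. The Cauchy data at $z=0$ of the $H^1$ solutions form the same three-dimensional space for both media. By (5) and Lemma IV.1, their scaled coordinates along the growing modes, in either frame $\Phi_j(0,r)$, are exponentially small relative to their norm.

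Thus, if $\operatorname{Im}q_l>0$, this space contains a vector whose coordinates in the first frame are $e_l$, up to an exponentially small error. Its coordinates in the second frame are $Be_l$, up to such an error. Hence $\beta_{kl}<0$ when $\operatorname{Im}q_l>0>\operatorname{Im}q_k$. A pair with $\operatorname{Im}q_l<0<\operatorname{Im}q_k$ contributes less to (9) than the pair $(k,k)$. The assertions about the values of $h_\sigma$ therefore hold almost everywhere.

On a small ball about any point, these possible values lie in disjoint, arbitrarily short intervals about finitely many numbers. A subharmonic function belongs to $W^{1,1}_{\rm loc}$, so its essential range on a ball has no gap. Hence $h_\sigma$ lies in just one of these intervals almost everywhere on the ball. It then does so everywhere, being the limit of its averages. This proves continuity and the assertions about its values at every point. Convexity in $\sigma$ and $h_1\ge0$ follow from (9) and continuity. ∎

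## V. ABSENCE OF MODE CONVERSION

**Proposition V.1.** We have $h_1\equiv0$. Consequently, at every regular point,
$$\beta_{kl}<0\quad\text{whenever}\quad\operatorname{Im}q_l>\operatorname{Im}q_k. \tag{10}$$

*Proof.* Write $h=h_1$. For fixed $\zeta$, the function $t\mapsto h(t\zeta)$ is subharmonic and positively homogeneous on $\mathbb C$, and hence convex.

The function $\hat h(\zeta)=\max_{|t|=1}h(t\zeta)$ is plurisubharmonic. So is $|e^{g(\zeta)}|\hat h(\zeta)=\hat h(e^{g(\zeta)}\zeta)$ for every polynomial $g$. Therefore $\log\hat h$ is plurisubharmonic or identically $-\infty$, and it suffices to show that $\hat h=0$ on an open set.

**Case I.** Let $\xi$ be a real unit vector. By (b) and Lemma IV.2, $h(\pm\xi)\le\delta$. For $|t|=1$ and $|\arg t|\le\pi/4$, each number $|\operatorname{Im}t(q_l-q_k)|$ is either at most $\delta$ or at least $\sqrt2-\delta>\delta$. By continuity, $h(\pm t\xi)\le\delta$ on these arcs. Convexity then gives $h(t\xi)\le\sqrt2\,\delta|t|$ for all $t\in\mathbb C$.

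For $v=e^{2i\phi}$ we have $\xi(v)=2e^{i\phi}(\cos\phi,\sin\phi)$. The maximum principle in $v$ yields
$$0\le h(t\xi(v))\le2\sqrt2\,\delta|t|,\qquad|v|\le1.$$
This convex function of $t$ has Lipschitz constant at most $2\sqrt2\,\delta<3\delta$. It is piecewise linear, with pieces $\operatorname{Im}t(q_l-q_k)$. On the open set of $v$ where the roots are more than $3\delta$ apart, every piece must be zero. Thus $\hat h$ vanishes on an open set.

**Case II.** We first prove a claim about real points $\zeta_0=(\kappa_0,\omega_0)$ with $\omega_0\ne0$. By continuity from $\Omega'$, $h_\sigma(\zeta_0)=\operatorname{Im}(q_l-\sigma q_k)$ for a pair with $\operatorname{Im}q_l\operatorname{Im}q_k\ge0$.

*Claim.* Let $q_\pm$ be simple conjugate roots at $\zeta_0$, with imaginary parts $\pm b$, $b>0$. Suppose that every such pair $(q_l,q_k)$ with $\operatorname{Im}(q_l-q_k)=b$ has the form $(q_+,\text{real})$ or $(\text{real},q_-)$. Then $h(\zeta_0)\ne b$.

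Suppose that $h(\zeta_0)=b$. For $\sigma$ close to $1$, the value $h_\sigma(\zeta_0)$ is then $b$ or $\sigma b$. For nonreal $\omega$ near $\omega_0$, Lemma IV.2 shows that $h_\sigma(\kappa_0,\omega)$ is either $\operatorname{Im}(q_+-\sigma q)$ with $\operatorname{Im}q>0$, or $\operatorname{Im}(q-\sigma q_-)$ with $\operatorname{Im}q<0$. Thus
$$h_\sigma(\kappa_0,\omega)<\max\{\operatorname{Im}q_+,\,-\sigma\operatorname{Im}q_-\}.$$
For fixed $\sigma\ne1$, one term on the right dominates near $\omega_0$, so the right side is harmonic there. By the submean inequality, the strict inequality also holds at $\omega_0$. Hence $h_\sigma(\zeta_0)=b\min(1,\sigma)$ for $\sigma$ near $1$. This contradicts convexity in $\sigma$ and proves the claim.

Let $\zeta_*$ be the point in Definition III.2, and let $\pm a$ be the imaginary parts of its nonreal roots. Then $h(\zeta_*)\in\{0,a\}$, so $h(\zeta_*)=0$ by the claim.

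Since $\Sigma$ is nonsingular, the double root is a simple fold. There are therefore real points $\zeta_0$ arbitrarily near $\zeta_*$ with two simple real roots $q_1,q_2$ and four other roots with imaginary parts $\pm a',\pm b$. Here $a'$ is near $a$ and $b>0$ is small. By continuity $h(\zeta_0)$ is small, so it is $0$ or $b$. The claim gives $h(\zeta_0)=0$.

On a small complex neighborhood of $\zeta_0$, the only possible values of $h$ are now $0$ and $|\operatorname{Im}(q_1-q_2)|$. The function $\operatorname{Im}(q_1-q_2)$ has nonzero derivative in the direction $i\zeta_0$, so its zero set divides the neighborhood into two connected halves. By continuity, one alternative holds throughout each half.

For nonreal $\omega$ near $\omega_0$, the roots $q_1,q_2$ at $(\kappa_0,\omega)$ lie in opposite half-planes, because each half-plane contains three roots. Lemma IV.2 therefore gives $h(\kappa_0,\omega)=0$. The points $(\kappa_0,\omega)$ and $(\kappa_0,\bar\omega)$ lie in different halves. Thus $h=0$ near $\zeta_0$.

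The same argument applies near $-\zeta_0$. For $\zeta$ near $\zeta_0$, the nonnegative, convex, homogeneous function $t\mapsto h(t\zeta)$ vanishes near $t=\pm1$, and hence everywhere. So $\hat h$ vanishes on an open set.

Finally, (10) follows because (9) is at most $h_1=0$. ∎

From now on $U(x)=U(x,x)$. Put $F_k(x;\zeta)=\Theta_{2,k}(x)-\Theta_{1,k}(x)$, so that $\sum_kF_k=0$.

**Proposition V.2.** For all small $x$, the matrix $U(x)$ has zero exponential type on $\mathbb C^2$. For each $\zeta\notin\Delta$ we have $F_k(x;\zeta)=0$ for all small $x$.

*Proof.* Let $\ell(x)=\sup_{|\zeta|\le1}H^*(x,x;\zeta)$. The diagonal terms in (8) give $-\operatorname{Im}F_k\le\ell(x)|\zeta|$ at regular points. Apply this on four rays at right angles and use the homogeneity of $F_k$. For small $x$, uniformly on compact sets outside $\Delta$, we obtain
$$|F_k(x;\zeta)|\le\sqrt2\,\ell(x)|\zeta|. \tag{11}$$

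Suppose that $\ell(x_n)>0$ along a sequence $x_n\to0$. Regard $F_k(x_n;\zeta)/\ell(x_n)$ as a function of the point $(\zeta,q_k(\zeta))$ on the cone over $\Sigma$. By (11) and Montel's theorem, a subsequence converges over $\mathbb C^2\setminus\Delta$ to a holomorphic function $F$. This function is homogeneous of degree one and bounded by $\sqrt2|\zeta|$.

Since $\Sigma$ is nonsingular, the singularities of $F$ over $\Delta$ are removable. Thus $F$ is a section of $\mathcal O(1)$ on a smooth plane curve, and hence the restriction of a linear form in $(\zeta,q)$. Its sum over the six roots is zero, so $F=\alpha q^\circ$. The media are real, so $F(\bar\zeta,\bar q)=\overline{F(\zeta,q)}$ and $\alpha$ is real. By (6),
$$\operatorname{Re}\sum_kF_k(x;\zeta_1)\,\overline{q^\circ_k(\zeta_1)}=0,$$
and therefore $\alpha=0$.

At each regular point, (8) and (10) give $H(x,x;\zeta)=\max_k(-\operatorname{Im}F_k)$ for small $x$. Hence the locally uniformly bounded plurisubharmonic functions $H^*(x_n,x_n;\cdot)/\ell(x_n)$ tend to zero almost everywhere. By the submean inequality their suprema on the unit ball tend to zero. These suprema equal one, which is a contradiction.

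So $\ell(x)=0$ for small $x$. Hartogs' lemma gives $\log\|U(x;\zeta)\|=o(|\zeta|)$, and (11) gives $F_k=0$. ∎

## VI. PROOFS OF THEOREMS III.1 AND III.2

The comparison matrix satisfies
$$U'=i\big(\widetilde N_2U-U\widetilde N_1\big),\qquad U(0)=I. \tag{12}$$
We shall prove that $U(x)=I$ for small $x$, with $\xi$ parallel to a given direction $\theta$. This gives $\widetilde N_1=\widetilde N_2$ almost everywhere. The horizontal part of (7) then shows that $w_1$ and $w_2$ agree as functions of $x$, so $z_1(x)=z_2(x)$. The vertical part shows that the traces agree. Hence $N_1=N_2$ near the surface in the direction $\theta$.

### A. Recovery near the surface from one frequency

In Case I, choose a real $\theta\notin\Delta$ with $e_3\cdot S_0\theta\ne\theta\cdot\theta$, where $S_0=S_j(0;\theta)$. By (c), only finitely many directions are excluded.

Consider $\xi=t\theta$ on four regular rays at right angles. By the $O(1/r)$ estimate in Lemma IV.1, the entries of $D_{|t|}^{-1}UD_{|t|}$ in the frames $\Phi_j$ are
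$$B_{kl}\exp\big(i|t|(\Theta_{2,k}-\Theta_{1,l})+O(1)\big),$$
with phases evaluated at $t\theta/|t|$. For small $x$ these entries are bounded as $|t|\to\infty$. Indeed, the diagonal phases vanish by Proposition V.2, the exponential decays if $\operatorname{Im}q_l<\operatorname{Im}q_k$, and the remaining entries are controlled by (10).

The Phragmén–Lindelöf and Liouville theorems give
$$U(x;t\theta)=\begin{pmatrix}a(x)&0\\p(x)+tc(x)&b(x)\end{pmatrix},$$
with $a(0)=b(0)=I$ and $p(0)=c(0)=0$. Comparing powers of $t$ in (12), with coefficients evaluated at $\theta$, we find
$$\begin{aligned}a'&=i\widetilde K_2p,&b'&=-ip\widetilde K_1,\\p'&=i\omega^2(\widetilde\rho_2a-\widetilde\rho_1b),\qquad&c'&=i(p\widetilde S_1-\widetilde S_2^{\rm T}p),\end{aligned} \tag{13}$$
and
$$c\widetilde S_1-\widetilde S_2^{\rm T}c=\widetilde P_2a-b\widetilde P_1. \tag{14}$$

Define $g$ by $g''=\omega^2(\widetilde\rho_2-\widetilde\rho_1)$ and $g(0)=g'(0)=0$. Put
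$$G=\sup_{[0,x]}|g|,\qquad G_1=\sup_{[0,x]}\big(|a-I|+|b-I|\big).$$
Let $\varepsilon(x)$ bound the variations of $\widetilde K_j$ and $\widetilde S_j$ on $[0,x]$. We may take $\varepsilon(x)\to0$ as $x\to0$.

By (13), $p=ig'I+O(xG_1)$. Integrating the first two equations by parts gives $G_1=O(G+x^2G_1)$, and hence $G_1=O(G)$ for small $x$. The last equation in (13) then yields
$$c=-g\,(S_0-S_0^{\rm T})+O\big((\varepsilon+x^2)G\big). \tag{15}$$

Take the $(3,3)$ entry of (14). By (7) its right side vanishes, and
$$e_3\cdot c\theta-\theta\cdot ce_3=O(\varepsilon|c|).$$
Substituting (15) and using $S_0e_3=\theta$, we obtain
$$2g\,\big(e_3\cdot S_0\theta-\theta\cdot\theta\big)=O\big((\varepsilon+x^2)G\big).$$
The factor on the left is nonzero. Taking suprema gives $G=0$ for small $x$. Hence $a=b=I$ and $p=c=0$, that is, $U=I$.

### B. Recovery near the surface from a frequency band

In Case II, fix a real $\kappa$ and a small $x$, and write $\Lambda=\omega^2$ and $z_j=z_j(x)$. Let $L_j$ be the self-adjoint operator of (1) in $L^2(\mathbb R_+,\rho_j\,dz;\mathbb C^3)$ with zero traction at the surface. Let $\varphi_j$ be the matrix solution with displacement $I$ and traction $0$ at $z=0$. For compactly supported $u$, the transform
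$$\hat u(\Lambda)=\int\varphi_j(z,\bar\Lambda)^*u(z)\rho_j\,dz$$
is entire and $e^{O(\sqrt{|\Lambda|})}$.

We use the Weyl–Titchmarsh expansion theorem [19] in the following form. The transform extends to a unitary map onto $L^2(\mathsf m)$, where $\mathsf m$ is the matrix measure of the Herglotz function $\Lambda\mapsto\mathbf M_j$. It takes $L_j$ to multiplication by $s$, and $\psi_j(\cdot,\Lambda)$ to $(s-\Lambda)^{-1}I$. Beyond the support of $u$,
$$(L_j-\Lambda)^{-1}u=\psi_j(\cdot,\Lambda)\hat u(\Lambda). \tag{16}$$
The two media have the same measure $\mathsf m$. Let $\mathcal V$ be the unitary map from the first space to the second that preserves transforms.

Let $u$ be supported in $[0,z_1]$, and let $v$ have compact support in $(z_2,\infty)$. Consider
$$E(\Lambda)=\big\langle(L_2-\Lambda)^{-1}\mathcal Vu-\psi_2(\cdot,\Lambda)\hat u(\Lambda),\,v\big\rangle=\int\hat v(s)^*\,d\mathsf m(s)\,\frac{\hat u(s)-\hat u(\Lambda)}{s-\Lambda}.$$
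The functions $\hat u$, $\hat v$ and $(s-i)^{-1}$ belong to $L^2(\mathsf m)$. The last expression therefore shows that $E$ is entire and $e^{O(\sqrt{|\Lambda|})}$.

Let $\Lambda\to\pm i\infty$. By (16) and the resolvent estimate, the Cauchy data of $\psi_1\hat u$ at $z_1$ grow at most polynomially. Up to a unimodular factor, $U(x)$ maps them to the Cauchy data of $\psi_2\hat u$ at $z_2$. By Proposition V.2 the latter are $e^{o(\sqrt{|\Lambda|})}$. By (5), $\langle\psi_2\hat u,v\rangle$ then decays exponentially in $\sqrt{|\Lambda|}$.

Thus $E\to0$ on the imaginary axis, and $E\equiv0$ by the Phragmén–Lindelöf theorem. Since $\Lambda E(\Lambda)\to-\langle\mathcal Vu,v\rangle$ on that axis, $\mathcal Vu$ is supported in $[0,z_2]$. Now (16) and $E=0$ show that $\widehat{\mathcal Vu}=\hat u$ as entire functions.

The matrix $U^{-1}$ also has zero type, so the media can be interchanged. Hence $\mathcal V$ maps $L^2(0,z_1)$ onto $L^2(0,z_2)$ and commutes with restriction to these intervals. It carries the restricted columns of $\varphi_1$ to those of $\varphi_2$, since these represent evaluation of the transforms. It does the same for the columns of $\psi_1$ and $\psi_2$.

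For nonreal $\Lambda$ these columns span all solutions. Thus corresponding solutions, with equal Cauchy data at $z=0$, have the same inner products over $(0,z_1)$ and $(0,z_2)$. For solutions $y,y^\sharp$ at $\Lambda,\Lambda^\sharp$, we have
$$(y^{\sharp*}Jy)'=i(\Lambda-\overline{\Lambda^\sharp})\,\rho\,u^{\sharp*}u,\qquad J=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
Integration gives $U(\Lambda^\sharp)^*JU(\Lambda)=J$. In particular, $U$ is independent of $\omega$.

The terms containing $\omega^2$ in (12) now give
$$U=\begin{pmatrix}a&0\\c&b\end{pmatrix},\qquad\widetilde\rho_2a=\widetilde\rho_1b.$$
For real $\kappa$, the identity $U^*JU=J$ gives $a^*b=I$, so $a^*a=(\widetilde\rho_1/\widetilde\rho_2)I$. Thus $a$ is bounded on the real $\kappa$ axis. Having zero type, it is independent of $\kappa$. At $\zeta=0$ both propagators are unipotent and upper triangular, so $a=I$, and then $b=I$.

The upper left block of (12) reads $\widetilde K_2c=\widetilde S_2-\widetilde S_1$. Hence $c$ is homogeneous of degree one in $\kappa$. The lower left block at $\omega=0$ shows that $c'$ is homogeneous of degree two. Therefore $c'=0$, so $c=0$ and $U=I$.

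### C. Surface values and continuation in depth

We now remove the assumption $A_1(0)=A_2(0)$. Let $\zeta\in\Omega'$ be real and rescale depth by $r$. The resulting forms are uniformly coercive and converge strongly to the form of the homogeneous medium with coefficients $A_j(0)$. Hence $r\mathbf M_j(r\zeta)$ converges to the Weyl matrix of that medium, taken at zero frequency in Case I.

Thus $A_1(0;\zeta)$ and $A_2(0;\zeta)$ have the same decaying subspace, and this subspace is invariant under all their convex combinations. It follows that the two auxiliary media with layer parameters
$$m_1(0)\qquad\text{and}\qquad m_1(0)+\min(z,1)\big(m_2(0)-m_1(0)\big)$$
have equal Weyl matrices. In Case I we take $\omega=0$ and $\rho=1$ for both. These media are Lipschitz and agree at $z=0$, so Sections VI A and VI B apply to them. Their matrices $A$ agree for small $z$, which forces $A_1(0)=A_2(0)$.

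The local results therefore apply to the original media. Use three directions $\theta$, which is possible in Case II by Proposition III.1(i). We obtain $N_1=N_2$ almost everywhere near the surface, for all $\xi$.

Let $z_0$ be the supremum of the depths down to which $N_1=N_2$ almost everywhere, and suppose that $z_0<Z$. The propagators agree at $z_0$, so the half spaces $z>z_0$ have equal Weyl matrices. They satisfy the hypotheses at their surface $z=z_0$. The local result extends the equality beyond $z_0$, which is a contradiction. Hence $z_0\ge Z$. Right-continuity turns equality almost everywhere into equality everywhere, and both theorems follow. ∎

## APPENDIX A: PROOF OF PROPOSITION III.1

*Nonsingularity.* For a complex wave vector $n=(\xi,q)\ne0$, the map $u\mapsto n\odot u$ is injective. Hence $C\mapsto\Gamma(n)$ maps complex stiffness tensors onto all symmetric $3\times3$ matrices. Among these matrices, those of rank at most one have codimension three, and the hypersurface $\det=0$ is smooth elsewhere.

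By parametric transversality, for almost every complex $C$ the matrix $\Gamma(n)$ avoids the first set and is transverse to the hypersurface, as $[n]$ ranges over $\mathbb{CP}^2$. Thus $\Sigma_0$ is nonsingular. The same argument applies to $\Sigma_\theta$, on which $n\ne0$. The discriminants of the two curves are therefore nonzero polynomials in the coefficients. This proves (ii), and shows that $\Sigma_\theta$ is nonsingular for a dense set of real materials.

*Class B.* Nonsingularity and a simple fold persist under perturbation of the material and of $\theta$. This proves the openness assertions.

For density, start with a nonsingular $\Sigma_\theta$. It has finitely many bitangents and inflectional tangents. Rotating the medium about the horizontal axis orthogonal to $\theta$ rotates the affine curve $\omega=1$. After an arbitrarily small rotation, none of these tangents is a line $\kappa=\text{const}$.

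For each real $\kappa$ there is then at most one multiple root, which is double and real. There are six real roots at $\kappa=0$ and none for large $\kappa$, and their number changes by two at a time. A value of $\kappa$ at which it passes between four and two satisfies Definition III.2. This proves (i).

*Weak anisotropy.* Let $\lambda,\mu$ be the Lamé parameters of $C^{\rm iso}$. For this tensor,
$$e_3\cdot S(\xi)\xi=\frac{\lambda}{\lambda+2\mu}\,\xi\cdot\xi,$$
so (c) holds for small $\varepsilon=|C^a|$.

Put $\chi=n\cdot n$. The isotropic Christoffel matrix is $\mu\chi I+(\lambda+\mu)n\otimes n$, and its adjugate is
$$\mu(\lambda+2\mu)\chi^2I-\mu(\lambda+\mu)\chi\,n\otimes n.$$
For bounded $n$, therefore,
$$\det\Gamma(n)=\mu^2(\lambda+2\mu)\chi^3-\mu(\lambda+\mu)\chi\,C^a(n,n,n,n)+O(\varepsilon|\chi|^2+\varepsilon^2). \tag{A1}$$
At a root, $\chi=O(\sqrt\varepsilon)$. For real unit $\xi$ we have $\chi=1+q^2$, so the first part of (b) holds with $\delta=O(\sqrt\varepsilon)$.

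Now take $v=\varepsilon^{1/2}v'$ and $q=\varepsilon^{1/4}q'$. Then $n=(1,i,0)+O(\varepsilon^{1/4})$ and $\chi=\varepsilon^{1/2}\chi'$, where $\chi'=q'^2+4v'$. The value of $C^a(n,n,n,n)$ at $n=(1,i,0)$ is $f(C)$. By (A1),
$$\varepsilon^{-3/2}\det\Gamma=\mu^2(\lambda+2\mu)\,\chi'(\chi'^2-\alpha^2)+O(\varepsilon^{1/4}),\qquad\alpha^2=\frac{(\lambda+\mu)f(C)}{\mu(\lambda+2\mu)\varepsilon}.$$
Since $\lambda+\mu>0$ and $|f(C)|\ge\eta\varepsilon$, the number $|\alpha|$ is bounded above and away from zero.

Fix a real $v'$ with $4v'$ larger than the upper bound for $|\alpha|$. The six numbers $\pm\sqrt{\chi'-4v'}$, with $\chi'\in\{0,\alpha,-\alpha\}$, are then uniformly separated. By Rouché's theorem, the roots at $\xi(v)$ have mutual distances at least a fixed multiple of $\varepsilon^{1/4}$. For small $\varepsilon$ this exceeds $3\delta$, which proves (iii). ∎
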